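\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\eps{\epsilon}

\title[Wandering intervals for asymmetric singularities]{Wandering intervals for circle homeomorphisms with an asymmetric singularity of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the circle homeomorphisms $f_\omega(x)=x^2+\omega \bmod 1$, $x\in[0,1)$, we show that there are parameters $\omega$ for which $f_\omega$ has an irrational rotation number and a wandering interval. Thus the theorems of Denjoy and Yoccoz fail for piecewise polynomial maps with a single singular point. This answers the question whether a circle homeomorphism with a strongly asymmetric singularity can have a wandering interval. The result holds in every family $f+\omega$ whose singularity has order one on exactly one side. In each such family the rotation numbers with a wandering interval form a meagre set which has positive Hausdorff dimension in every interval. We also obtain wandering intervals for almost all pairs of orders lying on opposite sides of one.
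\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f$ be an orientation preserving homeomorphism of $\T=\R/\Z$ with irrational rotation number $\alpha$. A non-empty open interval $J$ is called \emph{wandering} if the intervals $f^n(J)$, $n\geq0$, are pairwise disjoint. The map $f$ is conjugate to the rotation by $\alpha$ exactly if it has no wandering interval. By Denjoy's theorem \cite{denjoy} this is the case if $f$ is a $C^1$ diffeomorphism and $\log f'$ has bounded variation. Jumps of $\log f'$ can also be allowed, see \cite[Ch.~VI]{herman}.

If $f$ has a critical point, then $\log f'$ is unbounded and the answer depends on the type of that point. Hall \cite{hall} constructed $C^\infty$ homeomorphisms with flat critical points and wandering intervals. Palmisano \cite{palmisano} constructed a piecewise $C^\infty$ example with a half-critical point, which is again flat; this is the earlier result closest to ours. On the other hand, Yoccoz \cite{yoccoz} excluded wandering intervals for smooth homeomorphisms whose critical points have finite order, and so for all analytic ones. See \cite{dMvS,vSV} for the corresponding theory of non-invertible maps.

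Yoccoz's theorem requires that $f$ has the same order on both sides of each critical point. A singularity with two different orders is called \emph{strongly asymmetric}. Kozlovski and van Strien \cite{KvS} excluded wandering intervals for unimodal maps with orders $1$ and $\beta>1$ and period doubling combinatorics. Whether a circle homeomorphism with a strongly asymmetric singularity can have a wandering interval has, as far as we know, remained open; see the discussion in \cite{KvS} and the survey \cite{vS}. We show that it can.

Our approach has parallels with the work of Kanigowski and Schindler \cite{KS} on ergodic sums over rotations of observables with a singularity of type $1/x$. They cut an orbit into blocks given by a rational approximation $p/q$ and control each block by the Denjoy--Koksma inequality, up to the closest visit to the singularity. Then they determine when a single new summand can compete with the whole previous sum. A singularity of the same type appears in the distortion of $f$. Over a block, this distortion is bounded below by a weighted ergodic sum of $1/x$, and the non-integrability of $1/x$ makes the return maps degenerate. Moreover, we produce long runs of blocks in which each closest visit $x_j$ has $\log(1/x_j)$ comparable to the sum of all its predecessors. The last visit then outweighs all errors made before, and this leaves enough freedom in the parameter to keep a fixed interval away from the singular orbit.

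In Subsection \ref{subsec: one} we state the results for maps which are regular on one side of the singularity. Subsection \ref{subsec: mixed} deals with other orders.

\subsection{Singularities of order one on one side}\label{subsec: one}
For $\beta,\gamma>0$ let $\cH(\beta,\gamma)$ be the set of increasing homeomorphisms $F$ of $\R$ with $F(0)=0$ and $F(x+1)=F(x)+1$ which are $C^1$ on $(0,1)$ and satisfy
\begin{equation}\label{eq: class}
 F'(x)=x^{\beta-1}(1-x)^{\gamma-1}e^{v(x)},\qquad x\in(0,1),
\end{equation}
for a function $v$ of bounded variation. So $\beta$ and $\gamma$ are the orders of $F$ to the right and to the left of $0$. We put $F_\omega=F+\omega$ and write $f_\omega$ for the induced map of $\T$.

The rotation number of $F_\omega$ is continuous and non-decreasing in $\omega$, and it takes each irrational value $\alpha$ at exactly one parameter $\omega(\alpha)$, see \cite[Sec.~11.1]{KH}. We study the set
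\[
 \cW(F)=\{\alpha\in\R\setminus\Q:\ f_{\omega(\alpha)}\text{ has a wandering interval}\}.
\]
By $\dim_{\mathrm H}$ we denote the Hausdorff dimension.

\begin{theorem}\label{thm: main}
Let $F\in\cH(\beta,\gamma)$, where exactly one of $\beta,\gamma$ equals $1$. Then for every non-empty open interval $I\subset\R$ we have
\[
 \dim_{\mathrm H}\big(\cW(F)\cap I\big)\geq \frac1{49}.
\]
In particular, there are $\omega$ for which $x\mapsto x^2+\omega \bmod 1$, $x\in[0,1)$, has an irrational rotation number and a wandering interval.
\end{theorem}

\begin{remark}
As the Liouville numbers have Hausdorff dimension zero, $\cW(F)$ contains a dense set of Diophantine numbers. We have not tried to optimize the constant $\frac1{49}$. Like Hall \cite{hall}, we obtain the example as a limit of maps for which one interval wanders for longer and longer times. However, in \cite{hall,palmisano} the map is modified infinitely often, whereas here $F$ is prescribed and only $\omega$ is chosen.
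\end{remark}

The next theorem shows that in the same families the opposite behavior is topologically typical.

\begin{theorem}\label{thm: meagre}
Under the assumptions of Theorem \ref{thm: main} the set $\cW(F)$ is meagre.
\end{theorem}

\subsection{Singularities of mixed type}\label{subsec: mixed}
The method also applies if the derivative vanishes on one side of the singularity and is infinite on the other.

\begin{theorem}\label{thm: mixed}
Let $F\in\cH(\beta,\gamma)$ with $(\beta-1)(\gamma-1)<0$ and $\log\beta/\log\gamma\notin\Q$. Then $\cW(F)\cap I$ is uncountable for every non-empty open interval $I$.
\end{theorem}

\begin{remark}
Our proofs need a periodic orbit through the singularity which attracts on one side and repels on the other. They give no information if both orders are larger than $1$ or both are smaller than $1$. In particular, our examples are not $C^1$ at the singular point, and we do not decide the case $1<\gamma<\beta$.
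\end{remark}

\section{Proofs}
We begin with two reductions and some notation. Replacing $F(x)$ by $-F(-x)$ exchanges $\beta$ and $\gamma$ and turns $\cW(F)$ into $-\cW(F)$. Next, let $F\in\cH(\beta,1)$. Then $F(x)/x^\beta=\int_0^1s^{\beta-1}e^{v(sx)}\,\mathrm ds$ has bounded variation and is bounded away from $0$, and
\[
 (F^{-1})'(F(x))=F(x)^{1/\beta-1}\big(F(x)/x^\beta\big)^{1-1/\beta}e^{-v(x)}.
\]
Hence $F^{-1}\in\cH(1/\beta,1)$. Since $F_\omega^{-1}$ is conjugate to $F^{-1}-\omega$ by a translation, we have $\cW(F^{-1})=-\cW(F)$. So in all three theorems we may and will assume
\[
 \beta>1\geq\gamma .
\]
Let $V$ be the total variation of $v$ and set
\[
 K=e^V,\qquad B=K^{2/(\beta-1)},\qquad R=3BK.
\]

All fractions $p/q$ are in lowest terms with $q\geq1$. We write $\omega(p/q)$ for the unique $\omega$ with $F_\omega^q(0)=p$; the corresponding rotation number is $p/q$. By the properties of the rotation number recalled above, the function $\omega(\cdot)$ is strictly increasing on $\R$ and continuous at every irrational point.

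For $\omega=\omega(p/q)$ we list the set $\{F_\omega^j(0):j\in\Z\}+\Z$ increasingly as $(o_i)_{i\in\Z}$ with $o_0=0$. Then
\begin{equation}\label{eq: orbit}
 F_\omega(o_i)=o_{i+p},\qquad o_i+1=o_{i+q}.
\end{equation}
We call the $o_i$ the \emph{orbit points} and the intervals $[o_{i-1},o_i]$ the \emph{gaps} of $p/q$. Modulo $1$ there are $q$ gaps, and $f_\omega$ permutes them cyclically. The \emph{return map} $G=F_\omega^q-p$ sends each gap onto itself. The weighted ergodic sum of $1/x$ mentioned in the introduction is
\[
 \Sigma(p/q)=\sum_{i=1}^{q}\frac{o_i-o_{i-1}}{o_i}\leq q.
\]
If $1\geq t_0>\dots>t_M\geq0$ are orbit points with $t_{j+1}\leq t_j/2$, then the gaps in each $[t_{j+1},t_j]$ contribute at least $\frac12$. So in this case
\begin{equation}\label{eq: halving}
 \Sigma(p/q)\geq M/2.
\end{equation}

Finally, the \emph{rescaling} of an increasing homeomorphism between two compact intervals is the homeomorphism of $[0,1]$ obtained by increasing affine changes of coordinates. We call an increasing homeomorphism $h$ of $[0,1]$ \emph{almost convex} if it is $C^1$ on $(0,1)$ and $h'(s)\leq Kh'(t)$ for $s\leq t$. Then the mean of $h'$ over an interval is at most $K$ times its mean over any interval to the right of it. This gives
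\begin{equation}\label{eq: convex}
 \frac{h(s)}{s}\leq K\frac{h(t)}{t}\quad(0<s\leq t\leq1),\qquad
 \frac{1-h(s)}{1-s}\leq K\frac{1-h(t)}{1-t}\quad(0\leq s\leq t<1).
\end{equation}

\subsection{Proof of Theorem \ref{thm: main}}
The proof has three steps.
\begin{enumerate}
 \item If $\Sigma(p/q)$ is large, then $G$ sends almost all of each gap close to its left endpoint.
 \item In this situation many rationals slightly below $p/q$ again have a large sum $\Sigma$ and have a gap which fills almost all of a given gap of $p/q$.
 \item Repeating the second step gives nested gaps whose intersection contains a wandering interval.
\end{enumerate}
All lemmas of this subsection are stated for $\beta>1\geq\gamma$, as we will use them again for Theorem \ref{thm: mixed}. The first one takes the place of the Denjoy--Koksma inequality.

\begin{lemma}\label{lem: DK}
Let $\omega=\omega(p/q)$ and $0\leq n\leq q$. Let $u<\tilde u$ be interior points of one gap, and let $u_j,\tilde u_j$ be the fractional parts of $F_\omega^j(u),F_\omega^j(\tilde u)$. Then
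\[
 \log\frac{(F_\omega^n)'(\tilde u)}{(F_\omega^n)'(u)}-(\beta-1)\sum_{j=0}^{n-1}\log\frac{\tilde u_j}{u_j}\geq -V.
\]
If $\gamma=1$, then the left hand side is also at most $V$. In particular, for every $\gamma\le 1$ the rescaling of $F_\omega^n$ on any gap is almost convex.
\end{lemma}
\begin{proof}
Apply the chain rule and \eqref{eq: class}. The intervals $[u_j,\tilde u_j]\subset(0,1)$ lie in the interiors of different gaps, so $v$ contributes at most $V$ in absolute value. The factor $(1-x)^{\gamma-1}$ is non-decreasing, and it is constant if $\gamma=1$.
\end{proof}

We fix $C_0\geq1$ such that
\begin{equation}\label{eq: C0}
 \frac{(\beta-1)C_0}{2K^2\delta}>V+\log\frac{2K^2}{\delta^2}\qquad\text{for all }\delta\in(0,1),
\end{equation}
and we define
\[
 \delta(p/q)=\big(C_0/\Sigma(p/q)\big)^{1/3}\geq q^{-1/3}.
\]
We call $p/q$ \emph{good} if $\delta(p/q)\leq 1/(4KR)$. Note that this forces $q\geq 12^3$.

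\begin{lemma}\label{lem: compression}
Let $p/q$ be good, let $\delta=\delta(p/q)$, and let $g$ be the rescaling of $G$ on any gap. Then $g(1-\delta)\leq\delta$. Moreover,
\begin{equation}\label{eq: drift}
 g(s)\leq s/2\quad\text{for }s\leq1-\delta,\qquad 1-g(s)\geq2(1-s)\quad\text{for }s\geq1-\delta .
\end{equation}
\end{lemma}
\begin{proof}
Assume $g(1-\delta)>\delta$ and put $A=[1-\delta,1-\delta/2]$. Almost convexity gives $g'(1-\delta)\geq\delta/K$ and $g'(1-\delta/2)\leq2K/\delta$.

For $0\leq j<q$ write $g=\hat h_j\circ h_j$, where $h_j$ and $\hat h_j$ are the rescalings of $F_\omega^j$ and $F_\omega^{q-j}$ on the respective gaps. By \eqref{eq: convex} for $\hat h_j$ we have $\delta<g(1-\delta)\leq Kh_j(1-\delta)$. Hence $h_j'\geq\delta/K^2$ on $A$, and so $|h_j(A)|\geq\delta^2/(2K^2)$.

Now apply Lemma \ref{lem: DK} to the interval $[u,\tilde u]$ corresponding to $A$. If $[u_j,\tilde u_j]\subset[o_{i-1},o_i]$, then
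\[
 \log\frac{\tilde u_j}{u_j}\geq\frac{\tilde u_j-u_j}{o_i}\geq\frac{\delta^2}{2K^2}\cdot\frac{o_i-o_{i-1}}{o_i}.
\]
Each $i\in\{1,\dots,q\}$ occurs once. Therefore
\[
 \log\frac{2K^2}{\delta^2}\geq\log\frac{g'(1-\delta/2)}{g'(1-\delta)}\geq\frac{(\beta-1)\delta^2}{2K^2}\,\Sigma(p/q)-V=\frac{(\beta-1)C_0}{2K^2\delta}-V,
\]
which contradicts \eqref{eq: C0}. The estimates \eqref{eq: drift} now follow from \eqref{eq: convex}, because $K\delta/(1-\delta)\leq\frac12$.
\end{proof}

The following lemma provides good rationals to start from.

\begin{lemma}\label{lem: start}
Let $\alpha$ be irrational, and assume that $\gamma=1$ or $\alpha\notin\cW(F)$. Then $\Sigma(p/q)\to\infty$ as $p/q\to\alpha$.
\end{lemma}
\begin{proof}
Let $Z$ be the unique minimal set of $f=f_{\omega(\alpha)}$. We claim that $Z$ meets $(0,\eta)$ for every $\eta\in(0,1)$. If $\alpha\notin\cW(F)$, then $Z=\T$. Let $\gamma=1$ and assume $Z\cap(0,\eta)=\emptyset$. On $[0,\eta]$ replace $F'$ by a positive, continuous, piecewise linear function with the same integral and with boundary values $F'(1^-)$ and $F'(\eta)$. This turns $f$ into a $C^1$ diffeomorphism for which the logarithm of the derivative has bounded variation. The new map agrees with $f$ on $Z$. So it has rotation number $\alpha$ and is not minimal, contrary to Denjoy's theorem.

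The forward orbit of $0$ accumulates on all of $Z$. Thus, for every $M$, it contains points $1>t_0>\dots>t_M>0$ with $t_{j+1}<t_j/2$. These inequalities persist for parameters close to $\omega(\alpha)$, and \eqref{eq: halving} applies.
\end{proof}

We turn to the second step. Fix a good $p/q$ and write $\omega=\omega(p/q)$, $\delta=\delta(p/q)$ and $z=o_1$. Choose integers $k,m$ with $pm-kq=1$ and $1\leq m\leq q$. For $\eps\geq0$ consider the commuting maps
\[
 G_\eps=F_{\omega-\eps}^q-p,\qquad S_\eps=F_{\omega-\eps}^m-k .
\]
By \eqref{eq: orbit} we have $S_0(o_i)=o_{i+1}$. Since $F$ is increasing,
\begin{equation}\label{eq: upper}
 F_{\omega-\eps}^j\leq F_\omega^j-\eps\qquad\text{for }j\geq1.
\end{equation}
In particular, \eqref{eq: drift} gives $G_\eps(u)\leq G(u)-\eps\leq u-\eps$ for all $u$. For $N\geq1$ set
\[
 Q_N=Nq+m,\qquad r_N=\frac{Np+k}{Q_N}=\frac pq-\frac1{qQ_N},\qquad \eps_N=\omega-\omega(r_N).
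\]
The fraction $r_N$ is in lowest terms. The numbers $\eps_N$ are positive and strictly decreasing, and $\eps_N$ is the unique solution of
\begin{equation}\label{eq: epsN}
 G_\eps^NS_\eps(0)=0.
\end{equation}
By \eqref{eq: orbit} for $r_N$, the map $G_{\eps_N}$ sends each orbit point of $r_N$ to its left neighbor.

\begin{lemma}\label{lem: time}
We have $N\leq2\log_2(1/\eps_N)+1$. In particular, $\eps_N\to0$.
\end{lemma}
\begin{proof}
Let $\eps=\eps_N$ and $u_j=G_\eps^jS_\eps(0)$, so that $z-\eps\geq u_0>u_1>\dots>u_N=0$. As long as $u_j\geq(1-\delta)z$, the distance $z-u_j$ at least doubles in each step by \eqref{eq: drift}. So there are at most $\log_2(1/\eps)+1$ such indices. For the remaining $j<N$ we have $0\leq u_{j+1}\leq u_j/2-\eps$. So there are at most $\log_2(1/\eps)$ of them.
\end{proof}

Now fix a gap $\Delta=[a,b]$ of $p/q$. Choose $0\leq n<q$ and $\ell\in\Z$ such that the maps
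\[
 P_\eps=F_{\omega-\eps}^n-\ell
\]
satisfy $P_0(\Delta)=[0,z]$. We put
\begin{equation}\label{eq: xy}
 x=a+\delta|\Delta|,\qquad y=a+R\delta|\Delta|,\qquad x_j=G^jP_0(x),\qquad y_j=G^jP_0(y).
\end{equation}
By Lemma \ref{lem: DK} and \eqref{eq: convex},
\begin{equation}\label{eq: initial}
 y_0\leq KR\delta z\leq \frac z4,\qquad \frac{x_0}{y_0}\leq\frac KR=\frac1{3B}.
\end{equation}
The points $x_j$ and $y_j$ are the successive closest visits of $x$ and $y$ to the right side of the singularity. Their ratio degenerates doubly exponentially.

\begin{lemma}\label{lem: ratio}
For all $M\geq0$ we have $\log(y_M/x_M)\geq\beta^M$.
\end{lemma}
\begin{proof}
Let $0<s<t\leq z$. From
\[
 F(s)=s^\beta\int_0^1\tau^{\beta-1}(1-s\tau)^{\gamma-1}e^{v(s\tau)}\,\mathrm d\tau
\]
we get $F(s)/F(t)\leq K(s/t)^\beta$. The rescaling of $F_\omega^{q-1}$ on the gap $F_\omega([0,z])$ is almost convex. So \eqref{eq: convex} gives $G(s)/G(t)\leq K^2(s/t)^\beta$, that is,
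\[
 B\,\frac{G(s)}{G(t)}\leq\Big(B\,\frac st\Big)^\beta .
\]
By induction and \eqref{eq: initial} we obtain $x_M/y_M\leq Bx_M/y_M\leq3^{-\beta^M}$.
\end{proof}

Next we show that most of $\Delta$ survives if the new periodic orbit passes through $[x,y]$.

\begin{lemma}\label{lem: survive}
Let $M,N\geq1$ and $\eps=\eps_N$. Assume that
\begin{equation}\label{eq: hit}
 G_\eps^MP_\eps(w)=0\ \text{ for some }w\in[x,y],\qquad\text{and}\qquad G_\eps(b)\geq y .
\end{equation}
Then $\Sigma(r_N)\geq M/2$, and $r_N$ has a gap $\Delta'$ with
\begin{equation}\label{eq: new gap}
 \Delta'\subset\Delta,\qquad|\Delta'|\geq(1-2R\delta)|\Delta| .
\end{equation}
\end{lemma}
\begin{proof}
The point $w$ and the points $t_j=G_\eps^jP_\eps(w)$ are orbit points of $r_N$. We have $z/4\geq y_0\geq t_0>\dots>t_M=0$. By \eqref{eq: drift} it follows that $t_{j+1}\leq G(t_j)\leq t_j/2$, and \eqref{eq: halving} gives the first claim.

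The interval $\Delta'=[w,G_\eps^{-1}(w)]$ is a gap of $r_N$. By Lemma \ref{lem: compression} and \eqref{eq: hit},
\[
 G_\eps(b-\delta|\Delta|)\leq G(b-\delta|\Delta|)\leq x\leq w\leq y\leq G_\eps(b).
\]
Thus $[y,b-\delta|\Delta|]\subset\Delta'\subset\Delta$, which implies \eqref{eq: new gap}.
\end{proof}

We call $(r_N,\Delta')$ a \emph{successor} of $(p/q,\Delta)$ if $N\geq q^2$, the fraction $r_N$ is good, and $\Delta'$ is a gap of $r_N$ satisfying \eqref{eq: new gap}.

\begin{proposition}\label{prop: step}
Let $\gamma=1$. There is $q_*$, depending only on $F$, such that the following holds for every good $p/q$ with $q\geq q_*$ and every gap $\Delta$ of $p/q$. For at least $q^2$ values of $N<q^6$ there is a successor $(r_N,\Delta')$ of $(p/q,\Delta)$ with $\Sigma(r_N)\geq2\log_\beta q$.
\end{proposition}
\begin{proof}
In this proof $C$ denotes constants depending only on $F$, and $q$ is large in terms of $F$. As $\gamma=1$, the map $F$ has a Lipschitz constant $L\geq2$. By induction,
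\begin{equation}\label{eq: lower}
 F_{\omega-\eps}^j\geq F_\omega^j-\eps L^j.
\end{equation}

First, we show that
\begin{equation}\label{eq: spacing}
 \eps_1\geq zL^{-2q},\qquad\eps_{N+1}\geq\eps_NL^{-2q}.
\end{equation}
The first inequality follows from \eqref{eq: epsN}, \eqref{eq: lower} and $G_0S_0(0)=z$. For the second let $\eps=\eps_{N+1}$ and $\eps'=\eps L^{2q}$. Then $G_{\eps'}(0)\leq-\eps'\leq G_\eps^2(0)$ by \eqref{eq: upper} and \eqref{eq: lower}. Monotonicity yields $S_{\eps'}G_{\eps'}^N(0)\leq S_\eps G_\eps^{N+1}(0)=0$, and so $\eps_N\leq\eps'$.

Let $M=\lceil4\log_\beta q\rceil$ and consider the parameter window
\begin{equation}\label{eq: window}
 E_M=\big[x_M,\ y_ML^{-(M+1)q}\big].
\end{equation}
For $\eps\in E_M$, the estimates \eqref{eq: upper} and \eqref{eq: lower} give
\begin{equation}\label{eq: signs}
 G_\eps^MP_\eps(x)\leq0\leq G_\eps^MP_\eps(y).
\end{equation}
Moreover, $y_M\leq z/4$ and $z\leq L^q|\Delta|$, so that $G_\eps(b)\geq b-\eps L^q\geq b-|\Delta|/4\geq y$. Hence \eqref{eq: hit} holds whenever $\eps_N\in E_M$.

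By Lemma \ref{lem: ratio}, the logarithm of the ratio of the endpoints of $E_M$ is at least
\[
 \beta^M-(M+1)q\log L\geq q^4/2 .
\]
By \eqref{eq: spacing}, the right endpoint of $E_M$ is below $\eps_1$, and $\log\eps_N$ decreases in steps of at most $2q\log L$. Since $\eps_N\to0$, at least $2q^2$ of the numbers $\eps_N$ lie in $E_M$. At least $q^2$ of them have $N\geq q^2$. For these, Lemma \ref{lem: survive} provides $\Delta'$ and gives $\Sigma(r_N)\geq2\log_\beta q$. In particular, $r_N$ is good.

It remains to bound $N$, for which we need a lower bound on $x_M$. Some gap has length at least $1/q$. Modulo $1$ it is the image of $[0,z]$ under fewer than $q$ iterates, so $z\geq L^{-q}/q$. Consider now $P_0$ on $\Delta$, or $F_\omega^{q-1}$ on $F_\omega([0,z])$. In both cases the intervals $[u_j,\tilde u_j]$ of Lemma \ref{lem: DK} are disjoint subsets of $[z,1]$, so the sum in that lemma lies in $[0,\log(1/z)]$. The derivative of a rescaled map equals $1$ somewhere. Hence both rescalings have derivative at least $z^{\beta-1}/K$ everywhere. Together with $F(s)/F(z)\geq K^{-1}(s/z)^\beta$ this gives
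\[
 x_0\geq\frac{\delta z^\beta}{K}\geq e^{-Cq},\qquad G(s)\geq K^{-2}s^\beta\quad\text{for }s\in[0,z].
\]
The second inequality reads $G(s)/B\geq(s/B)^\beta$. Therefore
\[
 x_M\geq(x_0/B)^{\beta^M}\geq e^{-Cq^5}.
\]
By Lemma \ref{lem: time}, $\eps_N\in E_M$ implies $N\leq Cq^5<q^6$.
\end{proof}

We come to the third step. By a \emph{chain} we mean a sequence $(p_i/q_i,\Delta_i)_{i\geq0}$ of good rationals with gaps, each a successor of the previous one, such that $\sum_i\delta(p_i/q_i)<\infty$.

\begin{lemma}\label{lem: chain}
For every chain, $p_i/q_i$ converges to a number $\alpha\in\cW(F)$, and
\begin{equation}\label{eq: approx}
 0<p_i/q_i-\alpha\leq2q_i^{-4}.
\end{equation}
If two chains share a term $(p/q,\Delta)$ and continue with $r_N$ and $r_{N'}$, where $N<N'$, then their limits differ by at least $1/(2Q_{N'}^2)$.
\end{lemma}
\begin{proof}
We have $q_{i+1}\geq q_i^3$ and $p_i/q_i-p_{i+1}/q_{i+1}=1/(q_iq_{i+1})$. This gives \eqref{eq: approx}, which in turn shows that $\alpha$ is irrational. For the last claim, note that the first limit is below $r_N$, the second is at least $r_{N'}-2Q_{N'}^{-4}$, and $r_{N'}-r_N\geq Q_{N'}^{-2}$.

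The gaps $\Delta_i$ are nested. Let $J$ be the interior of their intersection. Since $2R\delta(p_i/q_i)\leq\frac12$, we obtain from \eqref{eq: new gap} that
\[
 |J|\geq|\Delta_0|\prod_{i\geq0}\big(1-2R\delta(p_i/q_i)\big)>0 .
\]
We regard $J$ as a subset of $\T$ and fix $j\geq1$. As $f_{\omega(p_i/q_i)}$ permutes its gaps cyclically, we have $f_{\omega(p_i/q_i)}^j(J)\cap J=\emptyset$ as soon as $q_i>j$. The set of $\omega$ with $f_\omega^j(J)\cap J=\emptyset$ is closed because $J$ is open. Thus it contains $\omega(\alpha)$. Since $j$ was arbitrary, $J$ is wandering for $f_{\omega(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Here $\gamma=1$. By Lemma \ref{lem: start} there is a good $p_0/q_0$ with $q_0\geq q_*$ whose closed $2q_0^{-4}$-neighborhood lies in $I$. Take any gap $\Delta_0$ of it. We build a tree with root $(p_0/q_0,\Delta_0)$ by attaching to each vertex $(p/q,\Delta)$ exactly $q^2$ successors from Proposition \ref{prop: step}, with different values of $N$. Along each branch we have
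\[
 q_i^3\leq q_{i+1}\leq q_i^7,\qquad \Sigma(p_{i+1}/q_{i+1})\geq2\cdot3^i\log_\beta q_0 .
\]
So each branch is a chain. By Lemma \ref{lem: chain}, different branches have different limits, and these form a compact set $Y\subset\cW(F)\cap I$.

Let $\mu$ be the probability measure on $Y$ obtained by dividing the mass of each vertex equally among its successors. A vertex with denominator $q$ which is not the root then has mass at most $q^{-2/7}$. Let $U$ be an interval containing at least two points of $Y$. Let $q$ be the denominator of the last vertex shared by all branches with limit in $U$. Lemma \ref{lem: chain} gives $|U|\geq q^{-14}/2$, and hence
\[
 \mu(U)\leq q_0^{2/7}q^{-2/7}\leq q_0^{2/7}\,(2|U|)^{1/49}.
\]
As $\mu$ has no atoms, the resulting bound holds for every interval $U$. The mass distribution principle \cite[Sec.~4.1]{falconer} yields $\dim_{\mathrm H}Y\geq\frac1{49}$.

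The last statement of the theorem is the case $F(x)=x^2$ on $[0,1]$, which belongs to $\cH(2,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: meagre}}
For this proof and the next we record the local form of the return map. If $\omega=\omega(p/q)$, then none of the points $F_\omega^j(0)$, $1\leq j<q$, is an integer. Hence, by \eqref{eq: class}, the limits
\begin{equation}\label{eq: local}
 \lim_{u\downarrow0}\frac{G'(u)}{u^{\beta-1}}\qquad\text{and}\qquad\lim_{u\uparrow0}\frac{G'(u)}{|u|^{\gamma-1}}
\end{equation}
exist and are positive and finite.

\begin{proof}[Proof of Theorem \ref{thm: meagre}]
Again $\gamma=1$. For a non-empty open arc $J\subset\T$ with rational endpoints, let $U_J$ be the set of irrational $\alpha$ such that $f_{\omega(\alpha)}^j(J)\cap J\neq\emptyset$ for some $j\geq1$. This set is open in $\R\setminus\Q$, and $\cW(F)$ is disjoint from $\bigcap_JU_J$. So it suffices to show that $U_J$ meets every non-empty open interval $I$.

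By Lemma \ref{lem: start} there is a good $p/q\in I$. Choose $x<y$ in the interior of one of its gaps $\Delta$ such that $[x,y]$ projects into $J$. For these points define $x_j,y_j$ as in \eqref{eq: xy} and $E_M$ as in \eqref{eq: window}. By \eqref{eq: drift} we have $y_j\to0$, and by \eqref{eq: local} we have $uG'(u)/G(u)\to\beta$ as $u\downarrow0$. So for large $j$,
\[
 \log\frac{y_{j+1}}{x_{j+1}}=\int_{x_j}^{y_j}\frac{G'(u)}{G(u)}\,\mathrm du\geq\frac{\beta+1}2\log\frac{y_j}{x_j}.
\]
Thus the ratio of the endpoints of $E_M$ tends to infinity, while both endpoints tend to $0$. The proof of \eqref{eq: spacing} applies to every good $p/q$. Hence, for every large $M$, the window $E_M$ contains some $\eps=\eps_N$, and $N\to\infty$ as $M\to\infty$.

As in \eqref{eq: signs}, there is $w\in[x,y]$ with $G_\eps^MP_\eps(w)=0$. So $f_{\omega(r_N)}$ has a periodic point in $J$. Fix $j_0$ with $y_{j_0}\leq z/4$. The points $G_\eps^jP_\eps(w)$, $j_0\leq j\leq M$, show as in Lemma \ref{lem: survive} that $\Sigma(r_N)\geq(M-j_0)/2$. For large $M$, therefore, $r_N$ is good and lies in $I$.

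Lemma \ref{lem: time}, applied to $r_N$ in place of $p/q$, shows that $\omega(\cdot)$ is continuous from the left at $r_N$. Since $f_\omega^{Q_N}(J)\cap J\neq\emptyset$ is an open condition on $\omega$, all irrationals slightly below $r_N$ belong to $U_J\cap I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: mixed}}
Let $\beta>1>\gamma$ with $\log\beta/\log\gamma\notin\Q$. Now orbits also leave the singularity doubly exponentially fast, and \eqref{eq: spacing} is no longer available. The following lemma replaces Proposition \ref{prop: step}.

\begin{lemma}\label{lem: mixed}
Let $p/q$ be good, let $\Delta=[a,b]$ be one of its gaps, and let $x,y$ be as in \eqref{eq: xy}. Then there are arbitrarily large $M$, and $N>M$, such that \eqref{eq: hit} holds for $\eps=\eps_N$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $p/q$. The value $G_\eps(u)$ is a $C^1$ function of $(F(u),\eps)$ near $(0,0)$. By this, \eqref{eq: upper} and \eqref{eq: local}, there are $0<\eta<\min\{z,|o_{-1}|\}$ and $C\geq1$ such that
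\begin{equation}\label{eq: perturb}
 G(u)-C\eps\leq G_\eps(u)\leq G(u)-\eps\qquad\text{for }|u|\leq\eta,\ 0\leq\eps\leq\eta,
\end{equation}
and such that $G'\leq\frac12$ on $(0,\eta]$ and $G'\geq2$ on $[-\eta,0)$.

By \eqref{eq: local} we have $\log G(u)=\beta\log u+O(1)$ as $u\downarrow0$, and $\log|G^{-1}(u)|=\gamma^{-1}\log|u|+O(1)$ as $u\uparrow0$. Therefore the limits
\[
 \varphi(u)=\lim_{j\to\infty}\beta^{-j}\log\frac1{G^j(u)}\quad(0<u<z),\qquad
 \psi(u)=\lim_{j\to\infty}\gamma^{j}\log\frac1{|G^{-j}(u)|}\quad(o_{-1}<u<0)
\]
exist locally uniformly. They satisfy $\varphi\circ G=\beta\varphi$ and $\psi\circ G=\gamma\psi$. Near $0$ they differ from $\log(1/|u|)$ by a bounded amount, so they are positive everywhere. Lemma \ref{lem: ratio} gives $\varphi(x_0)\geq\varphi(y_0)+1$.

For $M,M'\geq1$ consider the continuous functions
\[
 w_M^+(\eps)=P_\eps^{-1}G_\eps^{-M}(0),\qquad w_{M'}^-(\eps)=P_\eps^{-1}G_\eps^{M'}S_\eps(0),\qquad\eps\geq0 .
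\]
Up to integers, the first is a backward and the second a forward iterate of $0$ under $F_{\omega-\eps}$. So $w_M^+$ increases strictly from $a$ to $\infty$, and $w_{M'}^-$ decreases strictly from $b$ to $-\infty$. By \eqref{eq: epsN} they agree exactly at $\eps_{M+M'}$. For $u\in\{x,y\}$ define $\eps_M^+(u)$ by $w_M^+(\eps_M^+(u))=u$, and define $\eps_{M'}^-$ by $w_{M'}^-(\eps_{M'}^-)=x$. Since $G_\eps\leq\mathrm{id}-\eps$, these numbers tend to $0$ as $M,M'\to\infty$. We claim that
\begin{equation}\label{eq: rates}
 \beta^{-M}\log\frac1{\eps_M^+(u)}\to\varphi(P_0(u)),\qquad
 \gamma^{M'}\log\frac1{\eps_{M'}^-}\to\theta:=\gamma\,\psi\big(S_0^{-1}P_0(x)\big)>0.
\end{equation}

For the first limit let $\eps=\eps_M^+(u)$. Fix $j$ with $G^jP_0(u)<\eta$ and put $s_i=G_\eps^{i+j}P_\eps(u)$. As $M\to\infty$ we have $s_0\to G^jP_0(u)$. So for large $M$ the points $s_i$ decrease within $[0,\eta]$ to $s_{M-j}=0$. By \eqref{eq: perturb}, the differences $d_i=G^i(s_0)-s_i$ satisfy $d_0=0$ and $\eps\leq d_{i+1}\leq d_i/2+C\eps$. Hence
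\[
 \eps\leq G^{M-j}(s_0)\leq2C\eps,
\]
and the first limit follows from the locally uniform convergence to $\varphi$.

For the second limit let $\eps=\eps_{M'}^-$. Fix $j$ with $G^{-j}S_0^{-1}P_0(x)>-\eta$ and put $s_i=G_\eps^{-i-j}S_\eps^{-1}P_\eps(x)$. As $M'\to\infty$ we have $s_0\to G^{-j}S_0^{-1}P_0(x)$. So for large $M'$ the points $s_i$ increase within $[-\eta,0]$ to $s_{M'-j}=0$. The differences $d_i=s_i-G^{-i}(s_0)$ are non-negative, and
\[
 2d_{i+1}\leq G(s_{i+1})-G^{-i}(s_0)\leq d_i+C\eps .
\]
Thus $d_i\leq C\eps$. Since $s_{M'-j-1}=G_\eps(0)\in[-C\eps,-\eps]$, we get
\[
 \eps\leq\big|G^{-(M'-j-1)}(s_0)\big|\leq2C\eps,
\]
which proves the second limit in \eqref{eq: rates}.

As $\log\beta/\log\gamma$ is irrational, there is a sequence of pairs $M,M'\to\infty$ along which $\theta\gamma^{-M'}\beta^{-M}$ converges to $\varphi(y_0)+\frac12$. By \eqref{eq: rates}, far enough along this sequence we have
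\[
 \eps_M^+(x)<\eps_{M'}^-<\eps_M^+(y).
\]
At $\eps_M^+(x)$ we have $w_M^+=x<w_{M'}^-$, and at $\eps_{M'}^-$ we have $w_M^+>x=w_{M'}^-$. So for $N=M+M'$ the number $\eps_N$ lies between these two parameters, and $w=w_M^+(\eps_N)$ belongs to $[x,y]$. This is the first condition in \eqref{eq: hit}. The second holds for large $N$, because $\eps_N\to0$ and $G_0(b)=b>y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mixed}]
If $\cW(F)$ contains all irrationals of $I$, there is nothing to prove. Otherwise Lemma \ref{lem: start} provides a good $p_0/q_0$ whose closed $2q_0^{-4}$-neighborhood lies in $I$. By Lemmas \ref{lem: mixed} and \ref{lem: survive}, every pair $(p/q,\Delta)$ with $p/q$ good has successors $(r_N,\Delta')$ with $\delta(r_N)\leq\delta(p/q)/2$ for infinitely many $N$. Starting from $p_0/q_0$ and any of its gaps, we attach two such successors with different $N$ to each vertex. Every branch of the resulting binary tree is a chain. By Lemma \ref{lem: chain}, the limits of the branches are pairwise different elements of $\cW(F)\cap I$.
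\end{proof}

\end{document}
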